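\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Lmu}{\mathcal{L}_\mu}
\newcommand{\Bmu}{\mathcal{B}_\mu}
\newcommand{\Sys}{\mathcal{T}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[2]{[\![#1]\!]_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On the Hardness of Guarded Transformation]{On the Hardness of Guarded Transformation:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\mu$-calculus formula is guarded if each of its recursions passes through a modal operator. Bruse, Friedmann and Lange proved that making vectorial formulas guarded is at least as hard as solving parity games. We give a short proof of this theorem directly from the definitions. Each vertex of the game gets its own fixpoint block, and only one bit of that block is recursive, so its fixpoint is found by a single substitution. One induction then replaces the Walukiewicz formulas, the product construction and the model-checking games.
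\end{abstract}

\maketitle

\section{Introduction}

Kozen's modal $\mu$-calculus $\Lmu$ \cite{Kozen} adds least and greatest fixpoints to modal logic. Many algorithms for it expect \emph{guarded} input, in which a fixpoint variable can call itself only through a modal operator. For example, $\mu X.\,q\vee\dia{a}X$ is guarded, and the equivalent formula $\mu X.\,q\vee X\vee\dia{a}X$ is not. A \emph{guarded transformation} maps every formula to an equivalent guarded one.

Bruse, Friedmann and Lange \cite{BFL} found that the transformations of \cite{KVW,Mateescu}, which had been thought polynomial, are exponential. Their main theorem \cite[Thm.~4.2]{BFL} concerns all possible transformations: for formulas in vectorial form, even without modal operators, guarded transformation is at least as hard as solving parity games. They encode a game as a modality-free formula, make this formula guarded, and evaluate the result at a single state. Nearly all the work lies in the encoding. It uses Walukiewicz's theorem that winning regions are definable in $\Lmu$ \cite{Wal}, then a product of the defining formula with the game, and then Stirling's model-checking games \cite{Stirling} to verify the product.

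Seidl and Neumann \cite{SN} had observed earlier that guarding hierarchical equation systems is at least as hard as solving Boolean ones. The simplest later argument that we know is due to Kupke, Marti and Venema \cite{KMV20}, see also \cite[Thm.~3.3]{KMV21}. They prove the analogous theorem for \emph{parity formulas} and need no product. The meaning of a parity formula is defined by a parity game, so in their setting the encoding is immediate. To obtain the theorem for vectorial formulas this way, one must still translate between the two syntaxes and prove that game semantics agrees with fixpoint semantics. Thus each of these routes rests on a general theorem that connects games with nested fixpoints.

We show that no such theorem is needed. It is enough to know that a monotone map $g\colon\{0,1\}\to\{0,1\}$ is constant or the identity, so that
\begin{equation}\label{eq:bit}
\text{the least fixpoint of $g$ is $g(0)$, and the greatest is $g(1)$.}
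\end{equation}
We write down a vectorial formula in which every fixpoint is of this kind, and check by one induction that its value is the winner of the game. The induction uses no approximants, signatures, attractors or determinacy theorem, and it treats both players and both kinds of fixpoint at once.

The plan of encoding, guarding and evaluating is that of \cite{BFL}, and our ingredients have precedents too. The formula is the fixpoint expression of \cite{EJ,Wal}, written coordinate by coordinate for pairwise distinct priorities. Fact~\eqref{eq:bit} underlies Mader's Gauss elimination for Boolean equation systems \cite{Mader}. Haddad \cite{Haddad} proves positional determinacy by an induction that, like ours, stops the play at a vertex of top priority. What we add is their combination into a self-contained proof of the hardness theorem.

Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:lower} proves the theorem and derives from the same formula the other hardness results of \cite{BFL}, as well as a version about size. Section~\ref{sec:concl} compares the proofs and comments on recent algorithms for parity games.

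\section{The Modal $\mu$-Calculus and Parity Games}\label{sec:prel}

\subsection{Syntax and Semantics}

\emph{Vectorial $\Lmu$-formulas} are given by
\[
\psi ::= q\mid\overline q\mid X\mid\psi\vee\psi\mid\psi\wedge\psi\mid\dia{a}\psi\mid[a]\psi\mid\sigma X_j.B .
\]
Here $\sigma\in\{\mu,\nu\}$, and $B=\{X_1.\psi_1,\dots,X_m.\psi_m\}$ is a \emph{block}. It binds $X_1,\dots,X_m$, and $X_j$ is the \emph{entry variable}. A formula is \emph{flat} if $m=1$ in all its blocks. The formulas without modal operators form the fragment $\Bmu$. The empty disjunction stands for $q\wedge\overline q$ and the empty conjunction for $q\vee\overline q$.

Given a labelled transition system and an environment $\rho$, a formula denotes a set $\sem{\psi}{\rho}$ of states. Literals, variables, and the Boolean and modal operators have their usual meaning. The formula $\sigma X_j.B$ denotes the $j$-th component of the least (for $\mu$) or greatest (for $\nu$) fixpoint of the monotone map
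\[
(T_1,\dots,T_m)\mapsto\bigl(\sem{\psi_i}{\rho[X_1\mapsto T_1,\dots,X_m\mapsto T_m]}\bigr)_{1\le i\le m}.
\]
Formulas are \emph{equivalent} if they agree in all systems and environments.

We use the conventions of \cite{BFL}. Formulas are well-named: a variable is either free throughout, or bound by a unique block with a unique $\sigma$. In the latter case $\psi_X$ denotes the \emph{body} of $X$ in that block. Size counts distinct subformulas, and a block that is used with several entry variables is counted only once. Accordingly, algorithms read and write formulas as directed acyclic graphs with shared blocks.

Let $\Sys_0$ be the system with one state, no transitions and no true propositions. In a one-state system we identify the two sets of states with $0$ and $1$, and speak of the \emph{value} of a formula. Values are taken in $\Sys_0$ unless we say otherwise.

\subsection{Guardedness}

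For bound variables $X$ and $Y$, there is an \emph{unguarded edge} from $X$ to $Y$ if one can descend from $\psi_X$ to $Y$, or to a formula $\sigma Y.B$, through $\vee$ and $\wedge$ alone. A formula is \emph{guarded} if these edges form no cycle, and \emph{$\varepsilon$-free} if there are none at all.

\begin{example}\label{ex:guarded}
The formula $\mu X.\{X.\,Y,\;Y.\,q\}$ is guarded, but not $\varepsilon$-free. The formula $\mu X.\{X.\,Y,\;Y.\,q\vee X\}$ is not guarded.
\end{example}

\subsection{Parity Games}

A \emph{parity game} $G$ is a finite directed graph in which every vertex has an owner, Even or Odd, and an integer priority. The owner of the current vertex moves to a successor, and loses if there is none. Even wins an infinite play if the largest priority seen infinitely often is even, and Odd wins otherwise. To \emph{solve} $G$ at $v$ is to find the player who has a winning strategy from $v$. Clearly there is at most one such player.

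We name the players by truth values: Even is $1$ and Odd is $0$. We take the vertices to be $1,\dots,n$, sorted by nondecreasing priority. Put $p_k=1$ and $\sigma_k=\nu$ if vertex $k$ has even priority, and $p_k=0$ and $\sigma_k=\mu$ otherwise. An infinite play is then won by player $p_k$, where $k$ is the largest vertex visited infinitely often.

\section{Lower Bounds}\label{sec:lower}

\subsection{Guarded Transformation of Vectorial Formulas}

Given $G$, take variables $X^k_v$ for $1\le k,v\le n$, and abbreviate $X^w_w$ to $X_w$. Define
\begin{align*}
\varphi^0_v&=\begin{cases}
\bigvee_{v\to w}X_w&\text{if player $1$ owns $v$,}\\
\bigwedge_{v\to w}X_w&\text{if player $0$ owns $v$,}
\end{cases}\\
\varphi^k_v&=\sigma_kX^k_v.\bigl\{X^k_1.\varphi^{k-1}_1,\;\dots,\;X^k_n.\varphi^{k-1}_n\bigr\}\qquad(1\le k\le n).
\end{align*}
The free variables of $\varphi^k_v$ are among $X_{k+1},\dots,X_n$, and the $k$-th block does not depend on $v$. So $\varphi^n_v$ is a closed vectorial $\Bmu$-formula with $n$ blocks of $n$ variables each. It has size $O(n^2)$ and can be written down in that time.

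\begin{lemma}\label{lem:game}
The value of $\varphi^n_v$ is the player who has a winning strategy in $G$ from $v$.
\end{lemma}

\begin{proof}
For $0\le k\le n$ and bits $x=(x_{k+1},\dots,x_n)$, let $f^k_v(x)$ be the value of $\varphi^k_v$ when each $X_w$ with $w>k$ has value $x_w$. Let $G_k(x)$ be played like $G$, except that a move to a vertex $w>k$ ends the play with winner $x_w$. A play may start at any vertex, and starting does not count as a move. Since $G_n$ is $G$, it suffices to prove by induction on $k$ that, for all $v$ and $x$,
\[
\text{player $f^k_v(x)$ has a winning strategy in $G_k(x)$ from $v$.}
\]
For $k=0$ a play has at most one move, and the claim is the definition of $\varphi^0_v$.

Let $k\ge1$. The only variable of the $k$-th block that can occur in its bodies is $X_k$. Hence the fixpoints of this block are the tuples $(f^{k-1}_u(y,x))_{1\le u\le n}$ with $y=f^{k-1}_k(y,x)$, and they increase with $y$. So \eqref{eq:bit} gives
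\begin{equation}\label{eq:rec}
f^k_v(x)=f^{k-1}_v(b,x),\qquad\text{where }b=f^{k-1}_k(p_k,x).
\end{equation}
Put $c=f^k_v(x)$. By induction, player $c$ has a winning strategy $\alpha$ in $G_{k-1}(b,x)$ from $v$, and player $b$ has a winning strategy $\beta$ in $G_{k-1}(p_k,x)$ from $k$. These two games differ from $G_k(x)$ only in that a move to $k$ ends the play, with winner $b$ and $p_k$ respectively.

In $G_k(x)$, player $c$ follows $\alpha$ until the first move to $k$, and wins if there is none. If there is one, then $c=b$, because $\alpha$ is winning and allowed that move. So she can switch to $\beta$, and she starts $\beta$ afresh after each further move to $k$. If there is a last move to $k$, then the rest of the play follows $\beta$, and she wins. Otherwise $k$ is the largest vertex visited infinitely often, so $p_k$ wins. But then $c=p_k$, because $\beta$ is winning and allowed a move to $k$.
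\end{proof}

A \emph{monotone circuit} is an acyclic circuit made of inputs, constants, $\vee$ and $\wedge$.

\begin{lemma}\label{lem:circuit}
From a guarded vectorial $\Lmu$-formula one can construct in linear time a monotone circuit that computes its value from the values of its free variables.
\end{lemma}

\begin{proof}
Use the subformulas as gates. Free variables are inputs, $q$ and $\dia{a}\chi$ are the constant $0$, and $\overline q$ and $[a]\chi$ are the constant $1$. Disjunctions and conjunctions read their arguments. For a bound variable $X$, the gates $X$ and $\sigma X.B$ copy the gate $\psi_X$. A cycle of wires must pass through copying gates, and their variables would form a cycle of unguarded edges. So the circuit is acyclic.

Extend the given input to an environment $\rho$ by visiting the blocks from the outside in and assigning to the variables of each block its $\sigma$-fixpoint. A fixpoint satisfies its equations, so $X$, $\sigma X.B$ and $\psi_X$ have the same value under $\rho$. Thus the values of the subformulas under $\rho$ obey every gate. By acyclicity they are the values that the circuit computes.
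\end{proof}

\begin{theorem}[Bruse, Friedmann and Lange]\label{thm:main}
Suppose that an algorithm $\tau$ turns every closed vectorial $\Bmu$-formula of size at most $N$ into an equivalent guarded vectorial $\Lmu$-formula within time $t(N)$. Then parity games with $n$ vertices can be solved in time $O(n^2+t(Cn^2))$, for an absolute constant $C$. In particular, a polynomial guarded transformation for vectorial $\Lmu$, or just for vectorial $\Bmu$, yields a polynomial algorithm for parity games.
\end{theorem}

\begin{proof}
To solve $G$ at $v$, compute $\tau(\varphi^n_v)$ and evaluate its circuit from Lemma~\ref{lem:circuit}, with any inputs set to $0$. By equivalence the result is the value of $\varphi^n_v$, and by Lemma~\ref{lem:game} this is the winner.
\end{proof}

\subsection{Equation Systems, Unraveling and Size}

The proof of the theorem is complete. The same construction gives three further statements, of which the first two are also from \cite{BFL}.

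A \emph{hierarchical equation system} (HES) is a sequence of blocks, each marked $\mu$ or $\nu$, with an entry variable in the first block. The bodies contain no fixpoint operators, but may mention variables of any block. The solution is defined recursively: solve the later blocks as a function of the variables of the first, substitute into the first block, take its fixpoint, and substitute back. Guardedness and $\varepsilon$-freeness are defined as for formulas.

\begin{corollary}\label{cor:hes}
A polynomial guarded transformation for HES yields a polynomial algorithm for parity games.
\end{corollary}

\begin{proof}
Take the blocks $\mu\{Z.\varphi^0_v\},\ \sigma_n\{X_n.\varphi^0_n\},\dots,\sigma_1\{X_1.\varphi^0_1\}$, where $Z$ is fresh. Consider the value of $\varphi^0_u$ once the last $k$ blocks are solved for given bits $x_{k+1},\dots,x_n$. By \eqref{eq:bit} it obeys the recursion \eqref{eq:rec}, so it equals $f^k_u(x)$. Hence the value of $Z$ is the winner at $v$. The solution of an HES satisfies all its equations, so the circuit of Lemma~\ref{lem:circuit} evaluates a guarded HES too.
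\end{proof}

\begin{corollary}[{\cite[Thm.~4.3]{BFL}}]
A polynomial-time translation of $\varepsilon$-free vectorial formulas, or of $\varepsilon$-free HES, into equivalent flat formulas yields a polynomial algorithm for parity games. The flat formulas need not be guarded.
\end{corollary}

\begin{proof}
Put $\dia{a}$ in front of every body in $\varphi^n_v$, or in the HES above, and add an $a$-loop to $\Sys_0$. The result is $\varepsilon$-free. Its value in the new system is still the winner at $v$, since $\dia{a}$ acts as the identity there. To evaluate an equivalent flat formula, give all $\nu$-variables the value $1$ and all other variables the value $0$. By \eqref{eq:bit}, each subformula $\sigma X.\chi$ now has the same value as $\chi$, so one bottom-up pass suffices.
\end{proof}

Finally, fix $n$ vertices with owners and priorities, and a start vertex $v$. A matrix $e\in\{0,1\}^{n\times n}$ determines a game, in which $u\to w$ is an edge iff $e_{uw}$ is the owner of $u$. Let $W(e)$ be the winner of this game at $v$.

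\begin{corollary}\label{cor:size}
There is a vectorial $\Bmu$-formula of size $O(n^2)$, with free variables, such that every equivalent guarded vectorial formula of size $s$ gives a monotone circuit of size $O(s)$ for $W$.
\end{corollary}

\begin{proof}
Take fresh variables $E_{uw}$. In $\varphi^n_v$, replace $\varphi^0_u$ by $\bigvee_{w=1}^n(E_{uw}\wedge X_w)$ if player $1$ owns $u$, and by $\bigwedge_{w=1}^n(E_{uw}\vee X_w)$ otherwise. When each $E_{uw}$ has value $e_{uw}$, these formulas agree with the $\varphi^0_u$ of the game determined by $e$. Now apply Lemmas~\ref{lem:game} and~\ref{lem:circuit}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Section~\ref{sec:lower} derives the hardness of guarded transformation from two lemmas, each proved from the definitions: a parity game is a Boolean vectorial formula, and a guarded formula at a state without successors is a circuit.

\paragraph*{Comparison with Earlier Proofs.}
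Lemma~\ref{lem:game} does the work of three results used in \cite{BFL}: the correctness of the Walukiewicz formulas, the product construction with its size analysis, and the correctness of model-checking games. Compared with the route through \cite{KMV20}, it replaces the equivalence of game and fixpoint semantics and the translations between parity formulas and vectorial form. The saving comes from giving each vertex its own block. If several vertices share a block, its fixpoint may take several iterations, and a strategy must keep track of their progress. With one recursive bit there is nothing to track. We claim no simplification of the statement about parity formulas itself, which does not involve fixpoint semantics.

Lemma~\ref{lem:circuit} is the evaluation step of the earlier proofs. We spelled it out because the argument in \cite{BFL} assumes that a guarded formula without modal operators has no occurrences of bound variables. Example~\ref{ex:guarded} shows that such occurrences are possible in vectorial form. Their dependencies are acyclic, which is all that the proof needs.

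\paragraph*{Further Research.}
Polynomial algorithms for parity games have been announced in 2026; see Comin \cite{Comin} and the work of OpenAI and of Hajiaghayi and Mittal cited there. We have made no use of them. They would make the last sentence of Theorem~\ref{thm:main} true outright, but they do not by themselves provide a polynomial guarded transformation. By Corollary~\ref{cor:size}, polynomial blowup for vectorial formulas with free variables requires polynomial \emph{monotone} circuits for parity games, however long the transformation runs. A monotone function that is computable in polynomial time need not have such circuits \cite{Tardos}. We do not know whether the functions $W$ have them.

\end{document}
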